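\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newcommand{\Bcom}{B_{\mathrm{com}}}
\newcommand{\Ecom}{E_{\mathrm{com}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\lk}{\mathrm{lk}}
\newcommand{\st}{\mathrm{st}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\title{Classifying spaces for commutativity of 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that if $G$ is the fundamental group of a compact 3-manifold, then $\Ecom G$ (the total space of the universal transitionally commutative $G$-bundle) is homotopy equivalent to a wedge of circles. This was known for closed orientable geometric manifolds. We also determine exactly which finite groups and which right-angled Artin groups have this property.
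\end{abstract}

\tableofcontents

\section{Introduction}

Let $G$ be a discrete group and let $BG$ be the realization of its nerve. The simplices $(g_1,\dots,g_n)$ whose entries commute in pairs form a subcomplex
\[\Bcom G=\bigcup_{A\le G\text{ abelian}}BA\subset BG,\]
the \emph{classifying space for commutativity}. It was defined by Adem, Cohen and Torres-Giese \cite{ACT}, and Adem and G\'omez \cite{AG} showed that it classifies principal bundles equipped with commuting transition functions. Its preimage in $EG$ is a connected covering space, denoted $\Ecom G$. This space has the homotopy type of the poset of cosets of abelian subgroups of $G$, so it is one of the coset complexes studied by Abels and Holz \cite{AH}.

The space $\Ecom G$ is contractible when $G$ is abelian, and is not even simply connected otherwise (see \cite{AGV}). For a non-abelian group, the simplest possibility is therefore a wedge of circles. By \cite{ACT} this occurs for finite groups in which commutation is transitive on non-central elements. In general $\Ecom G$ need not be aspherical, as Okay \cite{Okay} showed using extraspecial groups.

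For infinite groups, the work closest to ours is that of Antol\'in-Camarena, Garc\'ia-Hern\'andez and S\'anchez Salda\~na \cite{AGS}. They prove that $\Ecom G$ is a wedge of circles when $G$ is the fundamental group of a closed orientable 3-manifold carrying one of Thurston's eight geometries. This leaves open the case of a general 3-manifold, in particular of graph manifolds and of non-orientable manifolds.

\paragraph*{Summary of the results.} Our main theorem settles the general case. Throughout, being a wedge of circles is meant up to homotopy equivalence, and the wedge may be empty.

\begin{theorem}\label{thm:3mfd}
Let $G$ be the fundamental group of a compact connected $3$-manifold, possibly non-orientable and possibly with boundary.
\begin{enumerate}
\item $\Bcom G$ is the classifying space of a tree product of abelian subgroups of $G$.
\item $\Ecom G$ is a wedge of circles.
\item If $G$ is infinite and non-abelian, the number of circles is countably infinite.
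\end{enumerate}
\end{theorem}

In the group of a graph manifold, the fibers of adjacent Seifert pieces commute. This produces arbitrarily long chains of commuting elements, each with non-abelian centralizer, so commutation is far from transitive. We replace transitivity by a weaker property: the \emph{commuting graph} of $G$, in which two distinct elements are joined when they commute, is the intersection graph of a family of subtrees of a tree.

For finite groups, the same property turns out to be necessary. Recall that a graph is \emph{chordal} if it has no induced cycle of length at least four.

\begin{theorem}\label{thm:finite}
For a finite group $G$, the space $\Ecom G$ is a wedge of circles if and only if the commuting graph of $G$ is chordal.
\end{theorem}

Finiteness cannot be dropped here, as the next theorem shows when $\Gamma$ is a pentagon.

\begin{theorem}\label{thm:raag}
Let $G$ be the right-angled Artin group of a finite graph $\Gamma$. If $\Gamma$ has no induced $4$-cycle, then $\Ecom G$ is a wedge of circles. Otherwise $\Ecom G$ is not a wedge of spheres.
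\end{theorem}

We do not have a criterion that covers all infinite groups. Remark \ref{rem:notfree} rules out many of them, but it says nothing about the following two.

\begin{question}
Is $\Ecom G$ a wedge of circles when $G$ is $SL_3(\Z)$, or the braid group on four strands?
\end{question}

\paragraph*{Application to covering spaces.} A \emph{transitionally commutative structure} on a principal $G$-bundle is a lift, up to homotopy, of its classifying map to $\Bcom G$. Theorem \ref{thm:3mfd} lets us decide when the universal cover of a closed orientable aspherical 3-manifold has one.

\begin{corollary}\label{cor:cover}
Let $M$ be a closed orientable aspherical $3$-manifold. The principal $\pi_1M$-bundle $\widetilde M\to M$ has a transitionally commutative structure if and only if $M$ is the $3$-torus.
\end{corollary}

\section{A tree of spaces for $\Bcom G$}

We write $C(X)$ for the centralizer of a subset $X\subset G$, and call $X$ \emph{commutative} if $X\subset C(X)$. From the 2-skeleton of $\Bcom G$ we read off
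\[\widetilde G:=\pi_1\Bcom G=\langle\, \tilde g\ (g\in G)\mid \tilde g\tilde h=\widetilde{gh}\text{ whenever }gh=hg\,\rangle .\]
The kernel of $\widetilde G\to G$, $\tilde g\mapsto g$, is $\pi_1\Ecom G$. Each abelian subgroup $A\le G$ lifts isomorphically to $\tilde A=\{\tilde a\mid a\in A\}$.

A \emph{commutation tree} for a subset $S\subset G$ is a simplicial tree $T$ together with subtrees $T_g$, for $g\in S$, such that for every non-empty $X\subset S$,
\[X\text{ is commutative}\iff \bigcap_{g\in X}T_g\neq\emptyset .\]
The set $X$ may be infinite, and no action of $G$ on $T$ is required. A commutation tree for $S$ restricts to one for any subset of $S$.

\begin{lemma}\label{lem:subgroups}
If $G$ has a commutation tree, then it has one in which $A_v=\{g\mid v\in T_g\}$ is an abelian subgroup for every vertex $v$.
\end{lemma}

\begin{proof}
Start with any commutation tree, and put $X_v=\{g\mid v\in T_g\}$ and $A_v=C(C(X_v))$. Since $X_v\subset C(X_v)$, we have $X_v\subset A_v\subset C(X_v)$. So $A_v$ is an abelian subgroup containing $X_v$. It suffices to show that for each $g$ the set $\{v\mid g\in A_v\}$ spans a subtree, for we may then replace $T_g$ by this larger subtree.

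Suppose $g\in A_u\cap A_w$, and let $v$ lie strictly between $u$ and $w$. If $v\in T_g$, then $g\in A_v$. Otherwise $v$ separates $T_g$ from one of $u$ and $w$, say from $w$. Every $x\in X_w$ commutes with $g$, because both lie in $A_w$. Thus $T_x$ contains $w$ and meets $T_g$, so it contains $v$. Hence $X_w\subset X_v$, and $g\in A_w\subset A_v$.
\end{proof}

For a tree as in the lemma and an edge $e$ with endpoints $u$ and $v$, put $A_e=A_u\cap A_v$.

\begin{proposition}\label{prop:tree}
If $G$ has a commutation tree, then $\Bcom G$ is the classifying space of the tree product of the groups $A_v$ amalgamated along the groups $A_e$. Moreover, $\Ecom G$ is homotopy equivalent to the graph with vertex set $\coprod_v G/A_v$ and edge set $\coprod_e G/A_e$.
\end{proposition}

\begin{proof}
Consider the tree of spaces
\[Y=\bigcup_v\,(BA_v\times\{v\})\ \cup\ \bigcup_e\,(BA_e\times e)\ \subset\ \Bcom G\times T .\]
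For a non-degenerate simplex $s=(g_1,\dots,g_n)$ of $\Bcom G$, the intersection $T_s=\bigcap_i T_{g_i}$ is a non-empty subtree; for $n=0$ it is $T$. The part of $Y$ over the $n$-skeleton of $\Bcom G$ is obtained from the part over the $(n-1)$-skeleton by attaching the spaces $\Delta^n\times T_s$ along $\partial\Delta^n\times T_s$. As each $T_s$ is contractible, induction on $n$ shows that the projection $Y\to\Bcom G$ is a homotopy equivalence. This gives the first statement.

Now pull the covering $\Ecom G\to\Bcom G$ back to $Y$. For any subgroup $A$, the preimage of $BA$ in $EG$ has contractible components, indexed by $G/A$. Collapsing these components in the vertex and edge spaces gives the stated graph.
\end{proof}

We will build commutation trees using two operations.

\begin{lemma}\label{lem:union}
Let $S\subset G$ be the disjoint union of a set $Z$ and of sets $S_i$. Suppose that $Z$ centralizes $S$, and that no element of $S_i$ commutes with an element of $S_j$ for $i\ne j$. If every $S_i$ has a commutation tree, then so does $S$.
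\end{lemma}

\begin{proof}
Join one vertex of each of the given trees to a new vertex. To the elements of $Z$ assign the whole of the resulting tree.
\end{proof}

\begin{lemma}\label{lem:leaves}
Let $S'\subset S\subset G$, and suppose that $C(g)\cap S$ is commutative for every $g\in S\setminus S'$. If $S'$ has a commutation tree, then so does $S$.
\end{lemma}

\begin{proof}
For each maximal commutative subset $X$ of $S$, choose a vertex lying in $T_g$ for all $g\in X\cap S'$, and attach to it a new edge with free end $\ell_X$. For $g\in S'$, enlarge $T_g$ by the new edges belonging to those $X$ that contain $g$. An element $g\in S\setminus S'$ lies in just one $X$, namely $C(g)\cap S$, and we set $T_g=\{\ell_X\}$.

The set of elements whose subtree contains a given old vertex has not changed, and the corresponding set for $\ell_X$ is $X$. All these sets are commutative. Conversely, every commutative subset of $S$ lies in some $X$.
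\end{proof}

In particular, $G$ has a commutation tree whenever it has an abelian subgroup outside of which all elements have abelian centralizers. The last lemma of this section will be used to count circles.

\begin{lemma}\label{lem:rank}
Let $G$ be a finitely generated group with a commutation tree. If $\pi_1\Ecom G$ is finitely generated, then the center of $G$ has finite index.
\end{lemma}

\begin{proof}
The tree product $\widetilde G$ is finitely generated, so it is generated by the vertex groups of a finite subtree $T_0$. Suppose that some $T_g$ misses $T_0$, and let $e$ be the first edge on the path from $T_0$ to $T_g$. Then $g\notin A_e$. Cutting along $e$ gives $\widetilde G=P*_{\tilde A_e}P'$, where $P$ contains the vertex groups of $T_0$ and $\tilde g\in P'$. But $P=\widetilde G$ forces $P'=\tilde A_e$, a contradiction.

So $G$ is the union of the finitely many abelian subgroups $A_v$ with $v\in T_0$. By Neumann's lemma \cite{Neumann}, those of finite index already cover $G$. Their intersection is central and has finite index.
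\end{proof}

\section{The homotopy type of $\Ecom G$ for 3-manifold groups}

The goal of this section is to show that the group of every compact 3-manifold has a commutation tree. We use the prime decomposition and the Geometrization Theorem freely; see \cite{AFW} for these and \cite{Scott} for the eight geometries.

\subsection{The geometric case}

We begin with the well-known description of centralizers in Seifert manifolds (cf.\ \cite{JS}), in the form in which we need it.

\begin{lemma}\label{lem:seifert}
Let $H$ be the fundamental group of an orientable Seifert manifold which either has a hyperbolic base orbifold or is a closed Nil manifold. Let $Z$ be the infinite cyclic subgroup generated by a regular fiber, and put $H_0=C_H(Z)$.
\begin{enumerate}
\item If $g\in H\setminus H_0$, then $C_H(g)$ is cyclic.
\item If $g\in H_0\setminus Z$, then $C_{H_0}(g)$ is abelian.
\end{enumerate}
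\end{lemma}

\begin{proof}
The quotient $H/Z$ is a discrete group of isometries of the hyperbolic or Euclidean plane. Since the manifold is orientable, $H/Z$ contains no reflections, and $H_0/Z$ is its orientation-preserving subgroup. Let $\bar g$ be the image of $g$.

In the first case $\bar g$ is a glide reflection. Its centralizer acts on the axis as a discrete group of translations. The action is faithful because there are no reflections, so this centralizer is cyclic. Since $g$ inverts $Z$, the group $C_H(g)$ injects into it.

In the second case it suffices to see that the image of $C_{H_0}(g)$ in $H_0/Z$ is cyclic, because $Z$ is central in $H_0$. The whole centralizer of $\bar g$ in $H_0/Z$ is cyclic unless $\bar g$ is a Euclidean translation, when it is the translation lattice. For a Nil manifold the commutator pairing on this lattice, with values in $Z$, is non-degenerate. The translations that pair trivially with $\bar g$ therefore form a cyclic group.
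\end{proof}

\begin{proposition}\label{prop:geometric}
If $M$ is closed, orientable, prime and geometric, then $G=\pi_1M$ has a commutation tree.
\end{proposition}

\begin{proof}
For Nil, $\mathbb H^2\times\mathbb R$ and $\widetilde{SL}_2$, Lemma \ref{lem:seifert} lets us apply Lemma \ref{lem:leaves} first to $Z\subset H_0$ and then to $H_0\subset H=G$. For $S^2\times\mathbb R$ we have $G=\Z$. In the other four cases we exhibit an abelian subgroup $A$ such that $C(g)$ is abelian for all $g\notin A$.
\begin{itemize}
\item If $M$ is hyperbolic, take $A=1$.
\item If $M$ is spherical, then $G$ embeds in $U(2)$. Take for $A$ the scalar matrices in $G$.
\item If $M$ is flat, take the translation lattice. Any other element is a screw motion. Its centralizer acts freely and discretely on the axis, and so is cyclic.
\item If $M$ is a Sol manifold, there is a normal subgroup $A\cong\Z^2$ with $G/A$ infinite cyclic or infinite dihedral, and elements of infinite order in $G/A$ fix no non-zero vector of $A$. If $g$ has infinite order modulo $A$, then $C(g)$ injects into an infinite cyclic subgroup of $G/A$. If $g$ has order two modulo $A$, then $C(g)=C_A(g)\langle g\rangle$, which is abelian.\qedhere
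\end{itemize}
\end{proof}

\subsection{The non-geometric case}

Let $M$ be closed, orientable, irreducible and not geometric, and let $G=\pi_1M$. The geometric decomposition cuts $M$ along a non-empty family of disjoint $\pi_1$-injective tori and one-sided Klein bottles. Each piece is either hyperbolic of finite volume, or Seifert fibered over a hyperbolic orbifold of finite area.

In the universal cover, call the lifts of the pieces \emph{chambers} and the lifts of the surfaces \emph{walls}. Let $T$ be the tree whose vertices are the chambers and the walls, with each wall joined to the two chambers next to it. The group $G$ acts on $T$ without inversions.

For a wall $m$, let $L_m\cong\Z^2$ be the subgroup that preserves $m$ and each of its sides. It has index at most two in the stabilizer of $m$. For a Seifert chamber $v$, let $Z_v$ be the fiber subgroup of its stabilizer, and for a hyperbolic chamber let $Z_v=1$. We need two standard properties of the decomposition \cite{JS,AFW}.
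\begin{enumerate}
\item[(a)] If $m$ and $m'$ are distinct walls of a chamber $v$, then $L_m\cap L_{m'}=Z_v$.
\item[(b)] If $v$ and $w$ are the two chambers next to a wall, then $Z_v\cap Z_w=1$.
\end{enumerate}
Property (a) holds because distinct cusp subgroups of a hyperbolic piece, or of a base orbifold, intersect trivially. If (b) failed, the Seifert fibrations would extend across the torus or Klein bottle, contradicting the minimality of the decomposition.

\begin{lemma}\label{lem:fix}
Let $1\neq g\in G$. If $g\in Z_v$, then $\Fix(g)\subset T$ is the ball of radius two about $v$. If $g$ lies in no $Z_v$, then $\Fix(g)$ is empty, a single vertex, or a wall together with its two chambers.
\end{lemma}

\begin{proof}
An element that fixes a chamber and one of its walls $m$ lies in $L_m$, and so also fixes the chamber on the other side of $m$. By (a), an element fixes two walls of $v$ if and only if it lies in $Z_v$, and then it fixes all of them. By (b) this cannot happen at two neighboring chambers. Since $\Fix(g)$ is connected or empty, the lemma follows.
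\end{proof}

\begin{proposition}\label{prop:nongeometric}
The group $G$ has a commutation tree.
\end{proposition}

\begin{proof}
Call $g$ a \emph{flip} if it exchanges the two sides of a wall, or if it fixes a Seifert chamber $v$ and inverts $Z_v$. A flip of the second kind fixes no wall $m$ of $v$, since $L_m$ centralizes $Z_v$. So every flip has exactly one fixed vertex. Let $S$ be the set of elements that are not flips, and let $S'=\bigcup_vZ_v\subset S$. We construct a commutation tree for $S'$ and then extend it twice.

\emph{The set $S'$.} Use the tree $T$, with $T_1=T$. For $1\ne g\in Z_v$, let $T_g$ be the ball of radius one about $v$. This is well defined, because $v$ is the center of $\Fix(g)$. The elements whose subtree contains a chamber $v$ form the group $Z_v$. Those whose subtree contains a wall $m$ lie in $L_m$. Both sets are commutative.

Conversely, let $g\in Z_v$ and $h\in Z_w$ be non-trivial and commute. Then $g$ preserves $\Fix(h)$ and so fixes its center $w$. By Lemma \ref{lem:fix}, the chambers $v$ and $w$ are equal or share a wall. Three distinct chambers cannot share walls in pairs, because $T$ is a tree and walls have valence two. So the subtrees of the elements of any commutative subset of $S'$ have a common vertex.

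\emph{From $S'$ to $S$.} Let $g\in S\setminus S'$. To apply Lemma \ref{lem:leaves} we must check that $C(g)\cap S$ is commutative. The group $C(g)$ preserves $\Fix(g)$, which is not a single wall since $g$ is not a flip. There are three cases.
\begin{itemize}
\item If $\Fix(g)$ is empty, then $C(g)$ acts by translations on the axis of $g$. The action is faithful, as non-trivial elements have bounded fixed sets. So $C(g)$ is cyclic.
\item If $\Fix(g)$ is a wall $m$ with its two chambers, then $C(g)$ fixes $m$, and $C(g)\cap S\subset L_m$.
\item If $\Fix(g)$ is a single chamber, then $C(g)$ lies in its stabilizer $H$. For a hyperbolic chamber, $C_H(g)$ is abelian. For a Seifert chamber, $g\in H_0\setminus Z$ and $C(g)\cap S\subset C_{H_0}(g)$, which is abelian by Lemma \ref{lem:seifert}.
\end{itemize}

\emph{From $S$ to $G$.} The centralizer of a flip $g$ fixes the unique fixed vertex of $g$. If this is a wall $m$, then $C(g)=C_{L_m}(g)\langle g\rangle$ is abelian. If it is a chamber, then $C(g)$ is cyclic by Lemma \ref{lem:seifert}. So Lemma \ref{lem:leaves} applies again.
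\end{proof}

\subsection{Orientation-reversing elements}

We use two results of Epstein \cite{Epstein}; see also \cite[Chapter 9]{Hempel}. If the group of a compact non-orientable 3-manifold is finite, it is $\Z/2$. If the group of a compact 3-manifold contains $\Z\times\Z/q$ with $q>1$, then it has $\Z\times\Z/2$ as a free factor.

\begin{lemma}\label{lem:torsion}
Let $H$ be the fundamental group of a compact $3$-manifold. If $H$ is infinite, has torsion and has non-trivial center, then $H\cong\Z\times\Z/2$.
\end{lemma}

\begin{proof}
The orientation-preserving subgroup of $H$ is a free product of finite groups and torsion-free groups, so $H$ has an element of infinite order. A non-trivial central element commutes both with this element and with a non-trivial torsion element. Whatever its own order, we obtain a subgroup $\Z\times\Z/q$ with $q>1$. Thus $\Z\times\Z/2$ is a free factor of $H$. It is all of $H$, since a non-trivial free product has trivial center.
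\end{proof}

\begin{lemma}\label{lem:reverse}
In the fundamental group of a $3$-manifold, every orientation-reversing element $g$ has abelian centralizer.
\end{lemma}

\begin{proof}
It is enough to show that every finitely generated $H$ with $g\in H\le C(g)$ is abelian. By the compact core theorem \cite{ScottCore}, $H=\pi_1N$ for a compact submanifold $N$ of the corresponding cover. We cap off the boundary spheres of $N$. If $H$ has torsion, it is abelian by Epstein's first result or by Lemma \ref{lem:torsion}. So assume that $H$ is torsion-free and not cyclic. Having a non-trivial center, it is not a free product. By the sphere and projective plane theorems, $N$ is then aspherical.

Let $\Q^w$ be the orientation module. The action of a central element on the coefficients induces the identity on group homology. Since $g$ acts on $\Q^w$ as $-1$, it follows that $H_*(N;\Q^w)=0$. Hence $\chi(N)=0$, and $H^*(N,\partial N;\Q)=0$ by duality. So $\partial N$ is a non-empty connected surface with the rational cohomology of $N$. It has Euler characteristic zero, and therefore $b_1(H)\le2$.

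The same bound holds for every non-cyclic finitely generated subgroup of $H$ containing $g$. Thus $H$ contains no free group $F_2$ of rank two, for $\langle g\rangle\times F_2$ would have $b_1=3$.

The orientation cover of $N$ is a Haken manifold with boundary, and its group contains the central element $g^2\neq1$. It is therefore Seifert fibered \cite{Waldhausen}. The group of its base orbifold is a free product of cyclic groups containing no $F_2$, so it is virtually cyclic. As $H$ is torsion-free and not cyclic, it must be $\Z^2$ or the Klein bottle group. In the latter every central element is a square, and so preserves orientation. Hence $H\cong\Z^2$.
\end{proof}

\subsection{The general case}

\begin{proof}[Proof of Theorem \ref{thm:3mfd}]
Let $G=\pi_1M$. By Proposition \ref{prop:tree}, the first two parts follow once we know that $G$ has a commutation tree.

Suppose first that $M$ is closed and orientable. Then $G$ is the free product of the groups of the prime summands, and these have commutation trees by Propositions \ref{prop:geometric} and \ref{prop:nongeometric}. Distinct conjugates of the factors intersect trivially, and non-trivial elements from two of them never commute. By Lemma \ref{lem:union}, with $Z=\{1\}$, the union of these conjugates has a commutation tree. All other elements of $G$ have cyclic centralizers, so Lemma \ref{lem:leaves} extends the tree to $G$.

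If $M$ is closed and non-orientable, the group of its orientation cover has a commutation tree. This extends to $G$ by Lemmas \ref{lem:leaves} and \ref{lem:reverse}. If $M$ has boundary, it is a retract of its double, so $G$ is a subgroup of the group of a closed 3-manifold.

For the third part, suppose that $G$ is infinite and non-abelian and that there are only finitely many circles. By Lemma \ref{lem:rank} the center has finite index, so $[G,G]$ is finite by Schur's theorem. Then $G$ has torsion and a non-trivial center, and Lemma \ref{lem:torsion} makes it abelian, a contradiction. Finally, $\Ecom G$ is a countable complex.
\end{proof}

We can now deduce the application to covering spaces.

\begin{proof}[Proof of Corollary \ref{cor:cover}]
For the torus, $\Bcom G=BG$. Conversely, let $f\colon M\to\Bcom G$ lift the equivalence $M\simeq BG$. Then $f_*[M]\neq0$ in rational homology.

In the Mayer--Vietoris sequence of the tree product, each map $H_j(A_e;\Q)\to H_j(A_v;\Q)$ is injective, because $H_j(A;\Q)=\Lambda^j(A\otimes\Q)$ for abelian $A$. A finite non-empty set of edges in a tree has a vertex that meets only one of them. So $\bigoplus_eH_j(A_e;\Q)\to\bigoplus_vH_j(A_v;\Q)$ is injective too, and $H_3(\Bcom G;\Q)$ is spanned by the images of the groups $H_3(A_v;\Q)$.

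It follows that $G$ contains $\Z^3$, and so $M$ is flat. Every abelian subgroup of rank three lies in the translation lattice $A$, which is maximal abelian and hence a vertex group. Thus $f_*[M]$ is a non-zero multiple of the class of $BA$. Every homomorphism $A\to\Q$ extends over the tree product, one edge at a time, since $\Q$ is divisible. So there are three classes in $H^1(\Bcom G;\Q)$ whose product is non-zero on $f_*[M]$. Therefore $b_1(M)\ge3$, and the only such flat 3-manifold is the torus.
\end{proof}

\section{The homotopy type of $\Ecom G$ for finite groups}

For a finite group we can recover a commutation tree from the topology of $\Ecom G$. The main step is the following lemma.

\begin{lemma}\label{lem:finiteabelian}
If $G$ is finite and $\Bcom G$ is aspherical, then every finite subgroup of $\widetilde G$ is abelian.
\end{lemma}

\begin{proof}
Let $D$ be the order complex of the poset of cosets $\gamma\tilde A$, where $\gamma\in\widetilde G$ and $A\le G$ is abelian. These cosets index the components of the preimages of the spaces $BA$ in the universal cover of $\Bcom G$. The components are contractible subcomplexes, and they form a cover which is closed under non-empty intersections. So $D$ is homotopy equivalent to the universal cover, and is contractible. It is finite-dimensional because $G$ is finite.

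Let $P\le\widetilde G$ be a finite $p$-group. By Smith theory, $D^P$ is acyclic mod $p$, and in particular it is non-empty and connected. If $P$ fixes $\gamma\tilde A$, then $\gamma^{-1}P\gamma\subset\tilde A$. Since $\tilde A$ is abelian, the homomorphism
\[P\longrightarrow\widetilde G,\qquad x\longmapsto\gamma^{-1}x\gamma,\]
does not depend on the representative $\gamma$ of the coset. Nested cosets have a common representative. By connectedness, then, all fixed cosets give the same homomorphism. If $n$ normalizes $P$, the coset $n\gamma\tilde A$ is also fixed, and comparing the two homomorphisms gives $n^{-1}xn=x$ for all $x\in P$.

So in a finite subgroup $K\le\widetilde G$, every Sylow subgroup is central in its normalizer. By Burnside's theorem $K$ has a normal $p$-complement for every $p$. It therefore embeds in the product of its Sylow subgroups, one for each prime, and these are abelian.
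\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
A finite graph is chordal if and only if it is the intersection graph of a family of subtrees of a tree \cite{Gavril}. Also, finitely many subtrees that meet in pairs have a common vertex. So the commuting graph of $G$ is chordal exactly when $G$ has a commutation tree, and one direction follows from Proposition \ref{prop:tree}.

Now let $\Ecom G$ be a wedge of circles. Then $\Bcom G$ is aspherical, and $\widetilde G$ is finitely generated and virtually free. By \cite{KPS}, it acts without inversions on a tree $T$ with finite vertex stabilizers. Put $T_g=\Fix(\tilde g)$. A commutative set $X\subset G$ generates an abelian subgroup $A$, and the finite group $\tilde A$ fixes a vertex. Conversely, if the elements $\tilde g$ with $g\in X$ fix a common vertex, then they commute by Lemma \ref{lem:finiteabelian}, and so do their images in $G$. Thus $T$ is a commutation tree.
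\end{proof}

\begin{remark}
For the symmetric group, $\Ecom S_n$ is a wedge of circles exactly when $n\le4$. In $S_4$, all elements outside the normal four-group have abelian centralizers. For $n\ge5$, the transpositions $(12)$, $(34)$, $(15)$, $(23)$, $(45)$ form an induced 5-cycle.
\end{remark}

\section{The homotopy type of $\Ecom G$ for right-angled Artin groups}

In this section $G$ is the group with one generator for each vertex of a finite graph $\Gamma$, subject to the relations that adjacent generators commute. For a set $U$ of vertices, let $G_U$ be the subgroup it generates. Let $\lk(U)$ be the set of vertices outside $U$ that are adjacent to all of $U$, and put $\st(U)=U\cup\lk(U)$. A \emph{clique} is a possibly empty set of pairwise adjacent vertices. We recall the following facts \cite{Charney,Servatius}.
\begin{enumerate}
\item[(R1)] $G_U$ is the right-angled Artin group of the subgraph induced on $U$, and it is a retract of $G$. The union of the spaces $BG_\sigma$ over all cliques $\sigma\subset U$ is a model for the Salvetti complex, and so is a $K(G_U,1)$.
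\item[(R2)] For $h\in G$, the set $\tau(h)$ of vertices $w$ such that some shortest word for $h$ ends in $w^{\pm1}$ is a clique. The coset $hG_U$ has a unique shortest element, and this is $h$ if and only if $\tau(h)\cap U=\emptyset$.
\item[(R3)] Every element is conjugate to a cyclically reduced element $g$, whose support $U$ depends only on the conjugacy class. Servatius' centralizer theorem states that
\[C(g)=\langle f_1\rangle\times\dots\times\langle f_k\rangle\times G_{\lk(U)},\]
where the $f_i$ are cyclically reduced and their supports are the components of the complement of the graph induced on $U$.
\end{enumerate}

Let $S$ be the union of all conjugates of the groups $G_\sigma$, for $\sigma$ a clique. For $h\in G$ put
\[B_h=\bigcup_\sigma B(hG_\sigma h^{-1})\subset\Bcom G .\]
By (R1), each inclusion $B_h\to BG$ is a homotopy equivalence. Enumerate $G$ in order of non-decreasing word length.

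\begin{lemma}\label{lem:Bh}
The union of the complexes $B_h$ consists of those simplices of $\Bcom G$ whose entries all lie in $S$. If $\Gamma$ has no induced $4$-cycle and $h\neq1$, then
\[B_h\cap\bigcup_{h'<h}B_{h'}=\bigcup_{\sigma\subset U}B(hG_\sigma h^{-1}),\qquad\text{where }U=\bigcup_{w\in\tau(h)}\st(w).\]
\end{lemma}

\begin{proof}
Let $g_1,\dots,g_n\in S$ commute. By induction we may conjugate so that $g_1,\dots,g_{n-1}$ lie in $G_\sigma$, where the clique $\sigma$ is the union of their supports. By (R3), $g_n\in G_\sigma\times G_{\lk(\sigma)}$. Retracting onto $G_{\lk(\sigma)}$ shows that the second component of $g_n$ is conjugate, within $G_{\lk(\sigma)}$, into a clique subgroup. This conjugation fixes $g_1,\dots,g_{n-1}$, which proves the first statement.

Next, take a simplex $h(a_1,\dots,a_n)h^{-1}$ of $B_h$, and let the clique $\sigma$ be the union of the supports of the $a_i$. Conjugate elements of clique subgroups are equal, as one sees in the abelianization. So the simplex lies in $B_{h'}$ exactly when $h^{-1}h'$ centralizes all the $a_i$, that is, when $h'\in hG_{\st(\sigma)}$. By (R2), there is such an $h'<h$ exactly when $\sigma\subset\st(w)$ for some $w\in\tau(h)$.

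It remains to see that every clique $\sigma\subset U$ has this property. For $u\in\sigma$, the set $\tau_u=\st(u)\cap\tau(h)$ is non-empty. If there were $u,u'\in\sigma$ with $w\in\tau_u\setminus\tau_{u'}$ and $w'\in\tau_{u'}\setminus\tau_u$, then $u,u',w',w$ would be an induced 4-cycle. So the sets $\tau_u$ are nested and have a common element $w$, and then $\sigma\subset\st(w)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:raag}]
Suppose that $\Gamma$ has no induced 4-cycle, and let $g\notin S$ be cyclically reduced. One of the elements $f_i$ in (R3), call it $f$, has two non-adjacent vertices in its support. Their common neighbors form a clique. Hence $C(g)=\langle f\rangle\times G_\rho$ for a clique $\rho$, and $C(g)\cap S=G_\rho$. So for every $g\notin S$, the centralizer $A=C(g)$ is abelian and $A\cap S$ is a subgroup.

Now build $\Bcom G$ by adding first the complexes $B_h$ in order, and then the spaces $BA$ for these centralizers. By Lemma \ref{lem:Bh} and (R1), each $B_h$ with $h\neq1$ meets the earlier pieces in a $K(hG_Uh^{-1},1)$. A simplex with an entry $g\notin S$ lies in only one piece, namely $BC(g)$. So each $BA$ meets the earlier pieces in $B(A\cap S)$.

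Thus all the pieces, and all the subcomplexes along which they are attached, are aspherical with fundamental group injecting into $G$. Their preimages in $\Ecom G$ have contractible components. Up to homotopy, each step therefore adds only cells of dimensions zero and one to $\Ecom G$, and so $\Ecom G$ is a wedge of circles.

If $\Gamma$ has an induced 4-cycle, then $F_2\times F_2$ is a retract of $G$, and so $\Ecom F_2\times\Ecom F_2$ is a retract of $\Ecom G$. Each factor is a non-empty wedge of circles. Hence there is a non-zero cup product of two classes in $H^1(\Ecom G;\Z)$, which is impossible in a wedge of spheres.
\end{proof}

\begin{remark}\label{rem:notfree}
There is a related obstruction that needs no retraction. For any group $G$, the rule $\tilde g\mapsto g^{-1}$ defines a homomorphism $\widetilde G\to G$. It sends $\tilde a\,\tilde b\,(\widetilde{ab})^{-1}\in\pi_1\Ecom G$ to $[a,b]=a^{-1}b^{-1}ab$; this is the commutator map of \cite{AGV} on fundamental groups. Suppose that $a$ and $b$ each commute with $c$ and $d$, and that $[a,b]$ and $[c,d]$ generate a non-cyclic group. Then $\pi_1\Ecom G$ has a non-cyclic abelian subgroup, so it is not free.

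This applies to $SL_n(\Z)$ for $n\ge4$, to braid groups on at least six strands, and to mapping class groups of closed orientable surfaces of genus at least two. It also applies to the product of two hyperbolic surface groups, so Theorem \ref{thm:3mfd} fails in dimension four even for closed geometric manifolds.
\end{remark}

\begin{thebibliography}{99}
\bibitem{AH} H. Abels and S. Holz, \emph{Higher generation by subgroups}, J. Algebra 160 (1993).
\bibitem{ACT} A. Adem, F. R. Cohen and E. Torres-Giese, \emph{Commuting elements, simplicial spaces and filtrations of classifying spaces}, Math. Proc. Cambridge Philos. Soc. 152 (2012).
\bibitem{AG} A. Adem and J. M. G\'omez, \emph{A classifying space for commutativity in Lie groups}, Algebr. Geom. Topol. 15 (2015).
\bibitem{AGS} O. Antol\'in-Camarena, L. E. Garc\'ia-Hern\'andez and L. J. S\'anchez Salda\~na, \emph{The classifying space for commutativity of geometric orientable 3-manifold groups}, arXiv preprint, 2023.
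\bibitem{AGV} O. Antol\'in-Camarena, S. Gritschacher and B. Villarreal, \emph{Higher generation by abelian subgroups in Lie groups}, Transform. Groups 28 (2023).
\bibitem{AFW} M. Aschenbrenner, S. Friedl and H. Wilton, \emph{3-Manifold Groups}, European Mathematical Society, 2015.
\bibitem{Charney} R. Charney, \emph{An introduction to right-angled Artin groups}, Geom. Dedicata 125 (2007).
\bibitem{Epstein} D. B. A. Epstein, \emph{Projective planes in 3-manifolds}, Proc. London Math. Soc. (3) 11 (1961).
\bibitem{Gavril} F. Gavril, \emph{The intersection graphs of subtrees in trees are exactly the chordal graphs}, J. Combin. Theory Ser. B 16 (1974).
\bibitem{Hempel} J. Hempel, \emph{3-Manifolds}, Ann. of Math. Studies 86, Princeton University Press, 1976.
\bibitem{JS} W. Jaco and P. Shalen, \emph{Seifert fibered spaces in 3-manifolds}, Mem. Amer. Math. Soc. 21 (1979), no. 220.
\bibitem{KPS} A. Karrass, A. Pietrowski and D. Solitar, \emph{Finite and infinite cyclic extensions of free groups}, J. Austral. Math. Soc. 16 (1973).
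\bibitem{Neumann} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954).
\bibitem{Okay} C. Okay, \emph{Homotopy colimits of classifying spaces of abelian subgroups of a finite group}, Algebr. Geom. Topol. 14 (2014).
\bibitem{ScottCore} P. Scott, \emph{Compact submanifolds of 3-manifolds}, J. London Math. Soc. (2) 7 (1973).
\bibitem{Scott} P. Scott, \emph{The geometries of 3-manifolds}, Bull. London Math. Soc. 15 (1983).
\bibitem{Servatius} H. Servatius, \emph{Automorphisms of graph groups}, J. Algebra 126 (1989).
\bibitem{Waldhausen} F. Waldhausen, \emph{Gruppen mit Zentrum und 3-dimensionale Mannigfaltigkeiten}, Topology 6 (1967).
\end{thebibliography}

\end{document}
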